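# A short counting proof of the Kierstead–Yang–Yi bound for graph powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kierstead, Yang and Yi bounded the maximum average degree of $G^p$ in terms of the maximum degree and the weak $\lceil p/2\rceil$-coloring number of $G$. We prove a slightly stronger bound by one direct count of ordered pairs. The proof uses no orientations or weights, and it treats even and odd $p$ alike. It also closes a small gap in the original argument for even $p$. A second short count proves their theorem on squares, without the orientation theorem and the ordering algorithm used originally.

## 1. Known results and what is new

Graphs are finite, simple and nonempty. Two distinct vertices are adjacent in $G^p$ if their distance in $G$ is at most $p$. In particular, $G^0$ has no edges. We write $\operatorname{mad}(G)$ for the largest average degree of a nonempty subgraph of $G$.

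Given a linear order of $V(G)$, a vertex $y$ is *weakly $a$-reachable* from $x$ if $y$ is the least vertex of some $x$–$y$ path of length at most $a$. This includes $y=x$. The *weak coloring number* $\operatorname{wcol}_a(G)$, introduced in [4], is the least $q$ such that, for some order, at most $q$ vertices are weakly $a$-reachable from each vertex.

The *coloring number* is $\operatorname{col}(G)=\operatorname{wcol}_1(G)$. Repeatedly deleting a vertex of minimum degree shows that

$$\operatorname{col}(G)\le \operatorname{mad}(G)+1. \tag{1}$$

The main theorem of Kierstead, Yang and Yi is the following.

**Theorem A** ([5, Theorem 2.3]). *Let $p\ge1$ and $\Delta\ge3$ be integers, and let $G$ have maximum degree at most $\Delta$. Then*

$$\operatorname{mad}(G^p)\le \frac{\Delta}{\Delta-2}\cdot 2\left\lfloor\frac{p+1}{2}\right\rfloor\operatorname{wcol}_{\lceil p/2\rceil}(G)\,(\Delta-1)^{\lfloor p/2\rfloor}.$$

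Their second theorem concerns squares.

**Theorem B** ([5, Theorem 3.8]). *If $k$ is a positive integer and $2k-2<\operatorname{mad}(G)\le 2k$, then*

$$\operatorname{col}(G^2)\le(2k-1)\Delta(G)+2k+1.$$

Earlier, Agnarsson and Halldórsson [1] proved the arboricity bound $\operatorname{arb}(G^p)\le 2^{p+1}\operatorname{arb}(G)^{\lceil p/2\rceil}\Delta^{\lfloor p/2\rfloor}$. Later, Nešetřil, Ossona de Mendez, Pilipczuk and Zhu [6, Section 5] gave a clustering argument showing that $\operatorname{col}(G^p)\le\operatorname{wcol}_{2p}(G)\,\omega(G^p)$. It uses radius $2p$ rather than $\lceil p/2\rceil$, and does not give Theorem A.

For squares, Hocquard, Kim and Pierron [3], following Charpentier, used discharging to obtain a better additive term than that of Theorem B when $\operatorname{mad}(G)<2k$ and $\Delta(G)$ is large. I know of no proofs of Theorems A and B as stated other than those in [5].

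**What is new.** We give shorter, self-contained proofs of both theorems, in the following stronger forms.

**Theorem 1.** *Let $a,b,\Delta$ be integers with $1\le a\le b+1$ and $\Delta\ge2$, and let $G$ have maximum degree at most $\Delta$. Then*

$$\operatorname{mad}(G^{a+b})\le \operatorname{mad}(G^b)+2a\,\bigl(\operatorname{wcol}_a(G)-1\bigr)\,\Delta(\Delta-1)^{b-1}.$$

**Theorem 2.** *If $k\ge1$ is real and $\operatorname{mad}(G)\le2k$, then*

$$\operatorname{mad}(G^2)\le(2k-1)\Delta(G)+2k.$$

## 2. The main theorem

**Proof of Theorem 1.** Fix an order witnessing $q=\operatorname{wcol}_a(G)$. A *step* is a move along an edge. A *jump* is a move from a vertex to a different vertex that is weakly $a$-reachable from it. A *route* from $z$ is a sequence of $b$ steps and one jump, in any order, that starts at $z$ and gets farther from $z$ with every move.

The jump has at most $q-1$ choices. A step has at most $\Delta$ choices if it is the first move, and at most $\Delta-1$ otherwise, since then some neighbor of the current vertex is closer to $z$. So, given $z$ and the position of the jump, the number of routes is at most

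$$R=(q-1)\,\Delta(\Delta-1)^{b-1}.$$

Fix $X\subseteq V(G)$. Consider an ordered pair $(u,v)\in X^2$ at distance $b+r$, where $1\le r\le a$. Take a shortest path $u_0u_1\dots u_{b+r}$ from $u$ to $v$, and let $u_i$ be the least of its **first $a+r$ vertices**. These exist because $a\le b+1$.

- If $i\ge a$, follow the path forwards, jumping from $u_{i-r}$ to $u_i$. Since $0\le i-r<a$, this is a route from $u$ to $v$ whose jump is among its first $a$ moves.
- If $i<a$, follow the path backwards, jumping from $u_{i+r}$ to $u_i$. Since $i+r<a+r$, this is a route from $v$ to $u$ whose jump is among its last $a$ moves.

In each case the route starts in $X$ and determines the pair, so each case accounts for at most $aR|X|$ pairs. The degree sum of $G^{a+b}[X]$ therefore exceeds that of $G^b[X]$ by at most $2aR|X|$. ∎

**Proof of Theorem A.** Take $a=\lceil p/2\rceil=\lfloor (p+1)/2\rfloor$ and $b=\lfloor p/2\rfloor$. Put $q=\operatorname{wcol}_a(G)$ and $M=\frac{\Delta}{\Delta-2}(\Delta-1)^b$. Every degree in $G^b$ is at most $\sum_{j=1}^b\Delta(\Delta-1)^{j-1}\le M$, and also $\Delta(\Delta-1)^{b-1}\le M$. Theorem 1 gives

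$$\operatorname{mad}(G^p)\le M+2a(q-1)M\le 2aqM. \qquad ∎$$

## 3. Squares

This section is independent of Section 2.

**Proof of Theorem 2.** Put $\Delta=\Delta(G)$. For $X,Y\subseteq V(G)$, let $e(X,Y)$ count the pairs $(x,y)\in X\times Y$ with $xy\in E(G)$. An edge is counted twice only if both its ends lie in $X\cap Y$, so

$$e(X,Y)\le |E(G[X\cup Y])|+|E(G[X\cap Y])|\le k(|X|+|Y|).$$

Fix $X$. For $w\in V(G)$, let $d(w)$ be its number of neighbors in $X$. Put $D=\sum_w d(w)\le\Delta|X|$ and $Y_t=\{w:d(w)\ge t\}$. Each $w$ lies in exactly $d(w)$ of the sets $Y_1,\dots,Y_\Delta$, so

$$\sum_w d(w)^2=\sum_{t=1}^{\Delta}e(X,Y_t)\le k\Delta|X|+kD.$$

Two vertices adjacent in $G^2$ are adjacent in $G$ or have a common neighbor there. Hence the degree sum of $G^2[X]$ is at most

$$e(X,X)+\sum_w d(w)\bigl(d(w)-1\bigr)\le 2k|X|+k\Delta|X|+(k-1)D\le\bigl((2k-1)\Delta+2k\bigr)|X|. \qquad ∎$$

Theorem B follows by (1).

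## 4. Comparison with the original proofs

**Theorem A.** The idea of using weak reachability to skip part of a shortest path is due to Kierstead, Yang and Yi. They construct a fractional orientation of $G^p$. Each edge is charged to the end farther from the least vertex of a shortest path, with half charged to each end in a tie. They bound the charge at a vertex by a double sum over the lengths of the two unskipped parts, plus a separate half-weighted sum. A proposition on fractional orientations then converts this into a bound on the maximum average degree.

Two changes make all of this unnecessary.

1. The jump covers exactly the excess of the distance over $b$. Every route then has exactly $b$ steps, and the single product $R$ replaces both sums.
2. We count ordered pairs, and take the minimum over only the first $a+r$ vertices. This gives exactly $2a$ classes, all with the same bound. There are no ties, parity plays no role, and the factor $2\lfloor(p+1)/2\rfloor$ is simply the number of classes.

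**The constant for even $p$.** Keep the notation $a,q,M$ from the proof of Theorem A. In the arXiv version of [5], the penultimate line of the final estimate equals $(\lfloor p/2\rfloor+\frac12)qM$, and it is then bounded by $aqM$. This step fails for even $p$, where the printed argument gives the factor $p+1$ in place of the stated factor $p$. The asymptotic conclusions of [5] are unaffected.

The loss is not only in the estimate, because that orientation can charge a vertex more than $aqM$. Take $p=2$, and let $G$ be the disjoint union of $K_6$ and an ordered tree whose root $u$ has

- five earlier neighbors, each with $\Delta-1$ leaves later than $u$, and
- $\Delta-5$ later neighbors, each with four leaves earlier than $u$.

This order witnesses $q=6$. The charge at $u$ is $5+\frac52(\Delta-1)+4(\Delta-5)\sim\frac{13}{2}\Delta$, while $aqM\sim6\Delta$ as $\Delta\to\infty$. The second change above avoids this loss and proves the stated constant for every $p$.

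**Theorem B.** The proof in [5] first orients $G$ with outdegrees at most $k$, using Hakimi's theorem [2]. It then builds a vertex order by an algorithm adapted from the Harmonious Strategy for coloring games, and analyzes the contributions that vertices pass to one another. Section 3 uses only the definition of maximum average degree. It also removes the assumptions that $k$ is an integer and that $\operatorname{mad}(G)>2k-2$.
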